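# A Short Proof of Equilibrium Uniqueness in Concentrated Liquidity Market Makers

Claude

*Autonomous unpublished manuscript*

## Abstract

In a concentrated liquidity market maker (CLMM), liquidity providers (LPs) divide limited budgets among price ranges and compete for the fees that each range generates. Tang, El-Azouzi, Lee, Chan and Fanti showed that this competition reduces to an *atomic game* with a unique Nash equilibrium. Their proof uses Rosen's theory of concave games and a Hessian computation. We give a short, self-contained proof in which the equilibrium is the minimizer of one explicit convex function, the integrated squared gain from deviating. Existence follows from Jensen's inequality, and uniqueness from one midpoint comparison. The argument needs no fixed-point theorem and no derivatives. It covers every fee exponent $0<\alpha\le1$, with or without non-player liquidity, including the case of discontinuous utilities. We also give brief proofs of the reduction to the atomic game and of the waterfilling pattern.

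## 1 Introduction

An automated market maker quotes prices from a pool of tokens supplied by liquidity providers. In a CLMM, each LP also chooses the price ranges in which its tokens are used. The fees of a range are shared among the LPs present there, so the best allocation for one LP depends on the allocations of the others.

Tang et al. [1] model this interaction as a game with budget constraints. Their main result has two parts. First, nothing is lost by restricting LPs to *atomic* ranges, which lie between consecutive price ticks. Second, the resulting game has exactly one Nash equilibrium. The first part is a matter of bookkeeping, and the difficulty lies in the second.

**The existing route.** The proof in [1] takes existence from Rosen's theorem [2], which rests on Kakutani's fixed-point theorem. It obtains uniqueness by checking Rosen's diagonal strict concavity condition on a matrix of second derivatives. Recent work on a special case proceeds in the same way [3].

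**The discontinuity.** In the main model of [1], an arbitrarily small deposit in an empty range collects that range's entire fee. Utilities are therefore discontinuous, while Rosen's existence theorem assumes continuity. A complete proof along the existing route needs a further ingredient, such as a limit of perturbed games or an existence theorem for discontinuous games [5].

This leads to the following question:

> *Can one elementary argument give existence and uniqueness, and handle the discontinuity as well?*

We show that it can, and make the following contributions:

1. **One function for the whole proof.** We measure the LPs' total gain from deviating against a baseline in which even empty ranges pay out their fees. This gain is continuous and convex in the current profile, although the utilities are not continuous. Minimizing the integral of its squared positive part produces an equilibrium, and convexity excludes a second one (Thm. 1).

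2. **The reduction and the waterfilling pattern.** We derive the equivalence with the original game from an integral formula (Thm. 2), and the waterfilling pattern from one exchange argument (Prop. 3).

These results are due to [1]; our contribution is the proof. It quotes nothing from [1] or from game theory. The classical ideas behind it are credited in §4.

## 2 Model

We use the model of [1], and write $[k]=\{1,\dots,k\}$ and $u^+=\max\{u,0\}$.

### 2.1 Liquidity Positions

A pool holds two tokens $X$ and $Y$, where $Y$ is pegged to the dollar and $X$ has price $q>0$. Fix ticks $0\le t_0<\dots<t_M\le\infty$. A *general range* is an interval $(a,b)$ whose endpoints are ticks. The $m$-th *atomic range* is $(t_{m-1},t_m)$.

With $\hat q=\max\{a,\min\{b,q\}\}$, one unit of liquidity on $(a,b)$ holds the token amounts

$$
x_{a,b}(q)=\hat q^{-1/2}-b^{-1/2},\qquad y_{a,b}(q)=\hat q^{1/2}-a^{1/2}. \tag{1}
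$$

It costs $\epsilon_{a,b}=q\,x_{a,b}(q)+y_{a,b}(q)>0$ dollars.

### 2.2 Incentives of Liquidity Providers

*Impermanent loss.* The price moves from $q$ to a random value $q'$. Compared with holding the tokens, one unit of liquidity on $(a,b)$ loses in expectation

$$
\bar\tau_{a,b}=\mathbb E\Big[q'\big(x_{a,b}(q)-x_{a,b}(q')\big)+y_{a,b}(q)-y_{a,b}(q')\Big]. \tag{2}
$$

This is taken to be finite, and it is nonnegative (App. B). For the $m$-th atomic range we abbreviate the cost and the loss to $\epsilon_m$ and $\tau_m$.

*Fee reward.* Atomic range $m$ generates a fee $f_m$. An LP with liquidity $k$ there has weight $k^\alpha$, where $\alpha>0$. If the competing weight is $r\ge0$, its share of the fee is

$$
\sigma(k,r)=\frac{k^\alpha}{k^\alpha+r}\quad(k>0),\qquad \sigma(0,r)=0 .
$$

Non-player LPs contribute a fixed weight $\chi_m\ge0$. The main text of [1] has $\chi_m=0$, and its appendix allows $\chi_m\ge0$. We treat both at once.

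## 3 Game Theoretic Analysis

There are $N$ LPs, and LP $n$ has budget $B_n$. A profile is a *Nash equilibrium* if no LP can raise its utility by changing only its own action. It is *strict* if every such change lowers that LP's utility.

### 3.1 The Original Game

LP $n$ chooses liquidities $L_{n,(a,b)}\ge0$ on the general ranges, subject to $\sum_{(a,b)}\epsilon_{a,b}L_{n,(a,b)}\le B_n$. Its active liquidity in atomic range $m$ is

$$
K_{n,m}=\sum_{(a,b)\supseteq(t_{m-1},t_m)}L_{n,(a,b)} .
$$

We write this relation as $K_n=\theta(L_n)$ for one LP and $K=\Theta(L)$ for a profile. The total weight in range $m$, and the weight competing with LP $n$, are

$$
\nu_m(K)=\chi_m+\sum_{i}K_{i,m}^\alpha,\qquad \nu_{-n,m}(K)=\chi_m+\sum_{i\ne n}K_{i,m}^\alpha .
$$

The utility of LP $n$ is

$$
\sum_m f_m\,\sigma\big(K_{n,m},\nu_{-n,m}(K)\big)-\sum_{(a,b)}\bar\tau_{a,b}L_{n,(a,b)} .
$$

### 3.2 The Atomic Game

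Here LP $n$ chooses its active liquidity directly, from

$$
\mathcal X_n=\Big\{K_n\in\mathbb R_{\ge0}^M:\ \sum_m\epsilon_mK_{n,m}\le B_n\Big\}.
$$

Let $\mathcal X=\prod_n\mathcal X_n$. If LP $n$ plays $Z_n$ while the others follow $K\in\mathcal X$, it receives

$$
U_n(Z_n;K_{-n})=\sum_m\Big[f_m\,\sigma\big(Z_{n,m},\nu_{-n,m}(K)\big)-\tau_mZ_{n,m}\Big]. \tag{3}
$$

We write $U_n(K)=U_n(K_n;K_{-n})$.

**Assumption (Nondegeneracy).** All budgets $B_n$ and fees $f_m$ are positive. For every range with $\chi_m=0$, we have $N\ge2$, and also $\tau_m>0$ or $\alpha<1$.

The statement in [1] leaves such conditions implicit. Its proof uses $f_m>0$, the presence of a competitor, and $\tau_m>0$ when $\chi_m=0$. App. D shows that each case we exclude either reduces trivially to ours or contains counterexamples to the theorem.

**Theorem 1 (Uniqueness).** *For $0<\alpha\le1$, the atomic game has exactly one Nash equilibrium, and this equilibrium is strict.*

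The proof (App. A) studies a single function. Call range $m$ *empty* at $K$ if $\nu_m(K)=0$, and let $E(K)$ be the total fee of the empty ranges. Define the baseline

$$
W(K)=\sum_nU_n(K)+E(K)=\sum_mf_m\Big(1-\frac{\chi_m}{\nu_m(K)}\Big)-\sum_{n,m}\tau_mK_{n,m}, \tag{4}
$$

where the fraction is read as $0$ whenever $\chi_m=0$. The second equality holds because the LPs' shares of a nonempty range add up to $1-\chi_m/\nu_m$. For $K,Z\in\mathcal X$, put

$$
G(K,Z)=\sum_nU_n(Z_n;K_{-n})-W(K),\qquad \Phi(K)=\int_{\mathcal X}\big(G(K,Z)^+\big)^2\,dZ, \tag{5}
$$

where $dZ$ is Lebesgue measure. We show that a minimizer of $\Phi$ is an equilibrium and that there is no other.

The term $E(K)$ removes the jump from the baseline, and it also rules out empty ranges. The baseline counts the fee of an empty range once, whereas each of the $N$ LPs could capture that fee by deviating.

### 3.3 From the Atomic Game to the Original Game

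The next statement (proof in App. B) is the twin games theorem of [1]. It holds for every $\alpha>0$ and does not need the nondegeneracy assumption.

**Theorem 2 (Twin games).** *The map $\theta$ sends each LP's original action set onto $\mathcal X_n$. Each LP has the same expenditure and the same utility at $L$ as at $\Theta(L)$. A profile $L$ is a Nash equilibrium of the original game if and only if $\Theta(L)$ is a Nash equilibrium of the atomic game.*

Under the hypotheses of Thm. 1, the original game therefore has equilibria. All of them give each LP the same active liquidity, expenditure and utility.

### 3.4 Structure of the Equilibrium

Let $K$ be the equilibrium of Thm. 1, and let $A_n=\sum_m\epsilon_mK_{n,m}$ be the expenditure of LP $n$. The following is proved in App. C.

**Proposition 3 (Waterfilling).** *Let $h_m=\max_nK_{n,m}$ and $h=\max_nA_n$.*

1. *Every LP spends $A_n=\min\{h,B_n\}$.*
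2. *If $A_n<B_n$, then $K_{n,m}=h_m$ for all $m$. Moreover, $h_m>0$ whenever $\chi_m=0$.*
3. *If $B_i\le B_j$, then $K_{i,m}\le K_{j,m}$ for all $m$.*

## 4 Related Work

*Proofs for this game and its relatives.* The atomic game is a Tullock contest on several battlefields with budget constraints. Besides [1], the closest treatment we know is by Sonin, Gaitsgori and Malinovsky [3]. They take $\alpha=1$, $\tau_m=0$ and $\chi_m>0$, with budgets fully spent, so their utilities are smooth. They also show that richer players invest more in every project. Xu, Zenou and Zhou [4] study existence and uniqueness in general networks of contests through variational inequalities. The table compares our proof with the first two.

| Proof | Scope | Existence | Uniqueness |
|---|---|---|---|
| [1] | $0<\alpha\le1$, $\chi_m\ge0$ | Rosen's theorem, which assumes continuity | Hessian estimate and Rosen's criterion |
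| [3] | $\alpha=1$, $\tau_m=0$, $\chi_m>0$ | Kakutani's theorem | Strong monotonicity of marginal utilities |
| Here | $0<\alpha\le1$, $\chi_m\ge0$ | Minimizing $\Phi$ | Convexity at one midpoint |

*Socially concave games.* Goodman [6] observed that Rosen's condition holds when payoffs are strictly concave in a player's own action, convex in the opponents' actions, and concave in sum. Even-Dar, Mansour and Nadav [7] studied no-regret learning under essentially these conditions, with proportional allocation among their examples. Hart and Mas-Colell [8] related the conditions to uniqueness, even of coarse correlated equilibria. Our midpoint step is a version of this known convexity argument.

*Equilibria by minimization.* Apart from the term $E$, the function $G$ is that of Nikaidô and Isoda [9]. Flåm and Ruszczyński [10] compute equilibria when it is convex–concave. Step 2 of our proof establishes a convex special case of Ky Fan's inequality [11]. The idea of decreasing a sum of squared positive gains comes from Brown and von Neumann [12], and it was extended to continuous strategy spaces by Hofbauer, Oechssler and Riedel [13].

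*Discontinuous payoffs.* Using the regularity of summed payoffs to handle discontinuities goes back to Dasgupta and Maskin [14] and to Baye, Tian and Zhou [15]; see also Reny [5]. What we add is the observation that, with the baseline (4), the Brown–von Neumann idea applies directly to this discontinuous game. One function then gives both existence and uniqueness.

## 5 Conclusion

We have proved that the atomic game has a unique equilibrium using only compactness, convexity and elementary integration. The proof identifies the equilibrium as the minimizer of the convex function $\Phi$. Since $\Phi$ is an integral in dimension $NM$, we do not claim that it gives an efficient algorithm. Whether sampling its integrand leads to a practical method is left open.

## Appendix A. Proof of Thm. 1: The Unique Equilibrium

The set $\mathcal X$ is a compact convex subset of $\mathbb R^{NM}$ with nonempty interior, and $G$ is bounded on $\mathcal X\times\mathcal X$.

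**Step 1: Three properties of $G$.**

**(a)** *$G(\cdot,Z)$ is continuous and convex.* Since $\alpha\le1$, the weights $\nu_m(K)$ and $\nu_{-n,m}(K)$ are continuous and concave in $K$. By (3)–(5), $G(\cdot,Z)$ is an affine function plus the terms

$$
\frac{f_mZ_{n,m}^\alpha}{Z_{n,m}^\alpha+\nu_{-n,m}(K)}\quad(\text{for }Z_{n,m}>0),\qquad\frac{f_m\chi_m}{\nu_m(K)}\quad(\text{for }\chi_m>0).
$$

Each term is a positive constant divided by a positive, continuous, concave function. It is therefore continuous and convex.

**(b)** *$G(K,\cdot)$ is concave and lower semicontinuous, and it is strictly concave if every $\nu_{-n,m}(K)$ is positive.* For $r>0$, the share $\sigma(\cdot,r)$ is the increasing, strictly concave function $u/(u+r)$ composed with the increasing, concave function $u=k^\alpha$. So it is continuous and strictly concave. For $r=0$, the share is the indicator of $k>0$, which is concave and lower semicontinuous on $[0,\infty)$.

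**(c)** *$G(K,K)=-E(K)\le0$.* This is (4).

**Step 2: A profile with no positive gain.** By (a) and dominated convergence, $\Phi$ is continuous. Let $K$ minimize it on $\mathcal X$. We claim that

$$
G(K,Z)\le0\qquad\text{for all }Z\in\mathcal X. \tag{6}
$$

Suppose not, and put $w(Z)=G(K,Z)^+$. By (b), $w$ is positive on a nonempty relatively open subset of $\mathcal X$, so $\Phi(K)=\int w^2>0$. Let $\bar Z=\int Z\,w(Z)\,dZ\big/\int w$, which lies in $\mathcal X$. Jensen's inequality, (b) and (c) give

$$
\int w(Z)\,G(\bar Z,Z)\,dZ\le G(\bar Z,\bar Z)\int w\le0 .
$$

For $0<t<1$, property (a) gives $G\big((1-t)K+t\bar Z,\,Z\big)\le(1-t)w(Z)+tG(\bar Z,Z)$. Since $u\le v$ implies $(u^+)^2\le v^2$, we may square, integrate and drop the nonpositive cross term:

$$
\Phi\big((1-t)K+t\bar Z\big)\le(1-t)^2\,\Phi(K)+t^2\int G(\bar Z,Z)^2\,dZ .
$$

For small $t$ the right side is less than $\Phi(K)$. This contradiction proves (6).

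**Step 3: $K$ is an equilibrium.** Fix $P\in\mathcal X$ with all coordinates positive, and let $K^t=(1-t)K+tP$. As $t\downarrow0$, the share $\sigma\big(K^t_{n,m},\nu_{-n,m}(K)\big)$ tends to LP $n$'s share at $K$ if range $m$ is nonempty. If range $m$ is empty, this share equals $1$ for every $n$. Hence

$$
0\ge\lim_{t\downarrow0}G(K,K^t)=G(K,K)+N\,E(K)=(N-1)\,E(K).
$$

An empty range would have $\chi_m=0$, and so $N\ge2$ and $E(K)>0$. Thus no range is empty, and $W(K)=\sum_nU_n(K)$. Taking $Z=(Z_n,K_{-n})$ in (6) now gives $U_n(Z_n;K_{-n})\le U_n(K)$ for every $n$ and every $Z_n\in\mathcal X_n$.

**Step 4: The equilibrium is strict.** Suppose that $\nu_{-n,m}(K)=0$. Then $\chi_m=0$, and LP $n$ is the only investor in range $m$. By nondegeneracy, one of two cases applies.

- If $\tau_m>0$, LP $n$ gains by halving $K_{n,m}$, since it keeps the whole fee.
- If $\alpha<1$, any LP $j\ne n$ gains by moving to $K_j^t$ for small $t$. Its utility from range $m$ rises by a quantity of order $t^\alpha$. By concavity, its utility from each other range falls by at most $O(t)$.

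Both cases contradict Step 3, so every $\nu_{-n,m}(K)$ is positive. By (b), $G(K,\cdot)$ is strictly concave. By (6) and Step 3, it attains its maximum $0$ at $K$. Therefore

$$
G(K,Z)<0\qquad\text{for all }Z\ne K. \tag{7}
$$

In particular, the equilibrium is strict.

**Step 5: There is no other equilibrium.** Suppose that $K'\ne K$ is an equilibrium, and let $H=(K+K')/2$. Adding the LPs' equilibrium inequalities at $K'$ gives $G(K',H)\le G(K',K')\le0$. No range is empty at $H$, because none is empty at $K$. So (c), (a) and (7) yield

$$
0=G(H,H)\le\tfrac12\,G(K,H)+\tfrac12\,G(K',H)<0,
$$

a contradiction. ∎

## Appendix B. Proof of Thm. 2: Twin Games

The token amounts (1) are integrals over the range:

$$
x_{a,b}(q)=\int_a^b\frac{\mathbf 1[s>q]}{2s^{3/2}}\,ds,\qquad y_{a,b}(q)=\int_a^b\frac{\mathbf 1[s<q]}{2s^{1/2}}\,ds. \tag{8}
$$

They therefore add when a range is split. The quantities $\epsilon_{a,b}$ and $\bar\tau_{a,b}$ are linear in the token amounts, so they add as well. For $K_n=\theta(L_n)$, this gives

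$$
\sum_{(a,b)}\epsilon_{a,b}L_{n,(a,b)}=\sum_m\epsilon_mK_{n,m},\qquad\sum_{(a,b)}\bar\tau_{a,b}L_{n,(a,b)}=\sum_m\tau_mK_{n,m}.
$$

Fees depend only on $\Theta(L)$, so expenditures and utilities agree in the two games. In particular, $\theta$ maps feasible actions into $\mathcal X_n$. It is onto, because an LP in the original game may use atomic ranges alone.

It follows that the utilities LP $n$ can reach by deviating from $L$ are exactly those it can reach by deviating from $\Theta(L)$. So one profile is an equilibrium if and only if the other is. ∎

**Remark.** The same proof applies to any fee rule that depends only on $\Theta(L)$, and to arbitrary dollar prices of the two tokens. These are the extensions considered in the appendix of [1].

Substituting (8) into (2) also gives

$$
\bar\tau_{a,b}=\mathbb E\int_I\frac{|s-q'|}{2s^{3/2}}\,ds\ge0,
$$

where $I$ is the part of $(a,b)$ between $q$ and $q'$. A representation of this kind appears in [16]. Thus $\tau_m>0$ whenever the price move traverses part of range $m$ with positive probability.

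## Appendix C. Proof of Prop. 3: Waterfilling

Write $\nu_m=\nu_m(K)$. By Step 4 of App. A, $K_{n,m}^\alpha<\nu_m$ for all $n$ and $m$. The marginal utility per dollar of LP $n$ in range $m$ is $D_{n,m}=\psi_m(K_{n,m})$, where

$$
\psi_m(k)=\frac1{\epsilon_m}\left(\frac{\alpha f_m\,k^{\alpha-1}(\nu_m-k^\alpha)}{\nu_m^2}-\tau_m\right),\qquad 0\le k^\alpha<\nu_m,
$$

with $\psi_m(0)=+\infty$ if $\alpha<1$. The function $\psi_m$ is strictly decreasing and is the same for all LPs.

At equilibrium, no LP gains by withdrawing, moving or adding money. Hence:

- If $K_{n,m}>0$, then $D_{n,m}\ge0$ and $D_{n,m}\ge D_{n,l}$ for all $l$.
- If $A_n<B_n$, then $D_{n,m}\le0$ for all $m$.

Suppose that $K_{i,m}>K_{j,m}$. Then $D_{j,m}>D_{i,m}\ge0$, so $A_j=B_j$. There is no range $l$ with $K_{j,l}>K_{i,l}$, since it would give

$$
D_{j,m}>D_{i,m}\ge D_{i,l}>D_{j,l}\ge D_{j,m}.
$$

We have shown that

$$
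K_{i,m}>K_{j,m}\ \text{ for some }m\quad\Longrightarrow\quad K_i\ge K_j\ \text{ coordinatewise, and }\ B_j=A_j<A_i\le B_i. \tag{9}
$$

Item 3 follows by contraposition, with the roles of $i$ and $j$ exchanged.

By (9), the LPs' actions are totally ordered. The largest is thus $(h_m)_{m\in[M]}$, and it costs $h$. An LP that plays it has $A_n=h\le B_n$, and every other LP has $A_n=B_n<h$. This proves item 1 and the first claim of item 2. The last claim holds because no range is empty. ∎

## Appendix D. Degenerate Parameters

We go through the cases excluded by the nondegeneracy assumption.

*Zero budgets or fees.* An LP with $B_n=0$ has only the zero action. A range with $f_m=0<\tau_m$ receives no liquidity in any best response. Both can be deleted without affecting the equilibria. If $f_m=\tau_m=0$, an LP with unspent budget can add liquidity to range $m$ without changing any utility, so uniqueness can fail.

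*No competitor.* Let $N=M=1$ and $\chi_1=0$. The utility is $f_1\mathbf 1[k>0]-\tau_1k$. It has no maximizer if $\tau_1>0$, and infinitely many if $\tau_1=0$.

*A range with $\chi_m=\tau_m=0$ when $\alpha=1$.* Take $N=M=2$ and

$$
\chi=(0,0),\quad\epsilon=(1,1),\quad f=(1,9),\quad\tau=(0,1),\quad B=(4,1).
$$

For every $c\in[1,2]$, the profile $K_1=(c,2)$, $K_2=(0,1)$ is an equilibrium. LP 1 collects all of $f_1$ at no loss, and $k=2$ maximizes its utility $9k/(k+1)-k$ from range 2. LP 2 has a concave utility whose partial derivatives at $(0,1)$ are $1/c\le1$ and $1$. Its gain from a feasible deviation $(k_1,k_2)$ is therefore at most $k_1+k_2-1\le0$. So the game has a continuum of equilibria.
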